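\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\hk}{\mathcal{H}_K}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\est}{\beta_{\mathbf{X}}^{\lambda}}
\newcommand{\HS}{\mathrm{HS}}

\title{On the error bounds for regularized Radon-Nikodym differentiation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

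\begin{abstract}
We revisit the error bounds of Nguyen, Zellinger and Pereverzyev for the estimation of a Radon-Nikodym derivative by a general regularization scheme in a reproducing kernel Hilbert space. We derive both the norm bound and the pointwise bound from Bernstein's inequality and one elementary perturbation lemma, which moves a source condition from the covariance operator to its empirical version. The argument covers the whole original range of regularization parameters. It also asks for less qualification and gives smaller powers of the confidence factor.
\end{abstract}

\section{Introduction}

This note is concerned with the accuracy of kernel methods that recover a Radon-Nikodym derivative $\beta=\frac{dq}{dp}$ from samples of two probability measures $p$ and $q$.

Such methods have been analyzed in a reproducing kernel Hilbert space (RKHS) by \citet{kanamori2012}, \citet{que2013} and \citet{gizewski2022}, among others. For a general regularization scheme, \citet{nzp} obtained two bounds that reflect both the smoothness of $\beta$ and the capacity of the space, one in the RKHS norm and one pointwise. Their proof rests on several results of \citet{lu2020} and on the Cordes inequality. It treats operator monotone index functions separately from products of such functions with Lipschitz ones, and it estimates the approximation error anew for each of the two bounds.

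Later treatments that we know of address somewhat different statements. For example, \citet{germain2026} gives capacity-independent bounds under power-type source conditions. The closest work is that of \citet{gupta2025} on least-squares regression. They showed that the index function need not be split, provided that the qualification covers it, because the perturbation of the operator can be absorbed into the noise term. We use this observation too. Their proof separates the qualification into integer and fractional parts, expands a difference of resolvent powers for the first, and compares fractional powers of operators for the second. It also restricts the regularization parameter in terms of the confidence level, which the theorems of \citet{nzp} do not.

In the present note a single inequality, Lemma~\ref{lem:key}, does the work of all these devices. We apply it to the index function of $\beta$, to the index function of the kernel, and to the square root, which describes the noise. After that only functions of the empirical operator remain, and both bounds follow from one scalar computation. The only external result in the error analysis is Bernstein's inequality. Corollary~\ref{cor:nzp} recovers the theorems of Sections 4 and 5 of \citet{nzp}, which we always quote from the arXiv version of August 2023.

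The ingredients have precedents. Lemma~\ref{lem:key} is a weighted form of the classical fact that Lipschitz functions remain Lipschitz in the Hilbert-Schmidt norm \citep[see][]{birman2003}, and a related bound for sublinear functions is due to \citet{blanchard2019}. The weighted deviation that we control by Bernstein's inequality goes back to \citet{caponnetto2007}. The separation of approximation error from noise, and the bound \eqref{eq:Ninf}, are as in \citet{nzp}.

\section{Setting and auxiliaries}

Let $p$ and $q$ be probability measures on $\bX\subset\mathbb{R}^d$ with $dq=\beta\,dp$. We observe an i.i.d.\ sample $x_1,\dots,x_n$ from $p$ and an i.i.d.\ sample $x_1',\dots,x_m'$ from $q$. Let $K$ be a continuous positive definite kernel on $\bX$ with $K(x,x)\le\kappa_0^2$. Its RKHS $\hk$ is separable, and we assume that $\beta\in\hk$. The symbol $\norm{\cdot}$ stands for the norm of $\hk$ and for the operator norm, and $\norm{\cdot}_{\HS}$ for the Hilbert-Schmidt norm.

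Write $K_x=K(\cdot,x)$ and $(u\otimes v)h=\ip{h,v}u$, and put
\[
T=\int_\bX K_x\otimes K_x\,dp(x),\qquad
\hT=\frac1n\sum_{i=1}^nK_{x_i}\otimes K_{x_i},\qquad
\hat y=\frac1m\sum_{j=1}^mK_{x_j'}.
\]
In \citet{nzp} these are called $J_p^*J_p$, $S_{X_p}^*S_{X_p}$ and $S_{X_q}^*S_{X_q}\mathbf 1$. The operators $T$ and $\hT$ are compact and self-adjoint, with spectra in $[0,\kappa_0^2]$, and
\begin{equation}\label{eq:main}
T\beta=\int_\bX K_x\,dq(x)=\mathbb{E}\hat y .
\end{equation}

For $\mu>0$ let $T_\mu=T+\mu I$ and $\hT_\mu=\hT+\mu I$. The capacity of $\hk$ is described by the regularized Christoffel function, its mean and its supremum,
\[
C_\mu(x)=\norm{T_\mu^{-1/2}K_x}^2\le\frac{\kappa_0^2}{\mu},\qquad
\cN(\mu)=\int_\bX C_\mu\,dp,\qquad
\cN_\infty(\mu)=\sup_{x\in\bX}C_\mu(x).
\]
The function $\cN$ is non-increasing. It is positive, because $\ip{T\beta,\beta}=\int\beta^2dp\ge1$ shows that $T\ne0$. We measure the distance between the two operators by
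\[
D_\mu=\norm{T_\mu^{-1/2}(T-\hT)}_{\HS}.
\]

The next statement is Bernstein's inequality in Hilbert spaces, written for the centered variables $Z_i-\mathbb{E}Z_i$, whose norms are at most $2M$.

\begin{lemma}[{\citealp[Theorem 6.14]{steinwart2008}}]\label{lem:bern}
Let $Z_1,\dots,Z_k$ be i.i.d.\ random elements of a separable Hilbert space with $\norm{Z_1}\le M$ and $\mathbb{E}\norm{Z_1}^2\le\sigma^2$. For every $\ell>0$, with probability at least $1-e^{-\ell}$,
\begin{equation}\label{eq:bern}
\Big\lVert\frac1k\sum_{i=1}^kZ_i-\mathbb{E}Z_1\Big\rVert\le\frac{(1+\sqrt{2\ell})\,\sigma}{\sqrt k}+\frac{4M\ell}{3k}.
\end{equation}
\end{lemma}

For $\ell\ge1$ the right-hand side may be replaced by
\begin{equation}\label{eq:hoef}
4M\sqrt{\ell/k}.
\end{equation}
Indeed, if $\ell\le k$ we take $\sigma=M$, and if $\ell>k$ we note that the left-hand side never exceeds $2M$.

\section{Regularization scheme and source conditions}

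The approximation under study is
\[
\est=g_\lam(\hT)\,\hat y,\qquad\lam>0 .
\]

\subsection{Regularization scheme}

Let $r_\lam(t)=1-tg_\lam(t)$. We assume that the scheme has qualification at least $s>0$, that is,
\begin{equation}\label{eq:scheme}
|r_\lam(t)|\le\gamma_0,\qquad
|g_\lam(t)|\le\frac{\gamma_{-1}}{\lam},\qquad
t^s|r_\lam(t)|\le\gamma_s\lam^s,\qquad 0\le t\le\kappa_0^2 .
\end{equation}
A positive non-decreasing function $f$ on $(0,\infty)$ is \emph{covered by} $s$ if $t^s/f(t)$ is non-decreasing, or equivalently,
\begin{equation}\label{eq:cover}
f(v)\le(v/u)^sf(u),\qquad 0<u\le v .
\end{equation}
Every larger exponent then covers $f$ as well. If $s$ covers a product of positive non-decreasing functions, it covers each factor. Since $(1+t/\lam)^s\le2^s\max\{1,(t/\lam)^s\}$, the inequalities \eqref{eq:scheme} and \eqref{eq:cover} give, for every $f$ covered by $s$ and $0\le t\le\kappa_0^2$,
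\begin{equation}\label{eq:filter}
|r_\lam(t)|\,f(t+\lam)\le2^s\max\{\gamma_0,\gamma_s\}\,f(\lam),\qquad
|g_\lam(t)|\,(t+\lam)\le1+\gamma_0+\gamma_{-1}.
\end{equation}

\subsection{Source conditions}

By an index function we mean a bounded, continuous, non-decreasing function on $[0,\infty)$ that vanishes exactly at $0$. An index function given on a finite interval is continued by a constant, which preserves \eqref{eq:cover}.

\begin{assumption}\label{ass}
There are index functions $\varphi$ and $\xi$, with $\xi$ covered by $\frac12$, and elements $\nu,v_x\in\hk$ such that
\[
\beta=\varphi(T)\nu,\qquad K_x=\xi(T)v_x,\qquad\norm{v_x}\le V\quad\text{for all }x\in\bX .
\]
\end{assumption}

This assumption and \eqref{eq:scheme} are in force from now on. As $\xi^2(t)\le\xi^2(t+\lam)\le\xi^2(\lam)(t+\lam)/\lam$, we have
\begin{equation}\label{eq:Ninf}
\cN(\lam)\le\cN_\infty(\lam)\le V^2\,\frac{\xi^2(\lam)}{\lam}.
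\end{equation}

The source conditions involve $T$, whereas the algorithm involves $\hT$. The following lemma connects the two.

\begin{lemma}\label{lem:key}
Let $f$ be a positive non-decreasing function covered by some $\alpha\ge1$. Then for every $\mu>0$,
\[
\norm{f(T_\mu)-f(\hT_\mu)}\le\alpha\,D_\mu\,\sup_{t\ge\mu}\frac{f(t)}{\sqrt t}.
\]
\end{lemma}

\begin{proof}
Call the supremum $F$. For $\mu\le u\le v$, \eqref{eq:cover} and Bernoulli's inequality yield
\[
0\le f(v)-f(u)\le f(v)\big(1-(u/v)^\alpha\big)\le\alpha f(v)\frac{v-u}{v}\le\alpha F\,\frac{v-u}{\sqrt v}.
\]
Hence $|f(a)-f(b)|\le\alpha F|a-b|/\sqrt a$ for all $a,b\ge\mu$, in either order. Choose orthonormal bases of eigenvectors, $T_\mu e_i=a_ie_i$ and $\hT_\mu\hat e_j=b_j\hat e_j$. Since $T-\hT=T_\mu-\hT_\mu$,
\begin{align*}
\norm{f(T_\mu)-f(\hT_\mu)}_{\HS}^2
&=\sum_{i,j}\big(f(a_i)-f(b_j)\big)^2\ip{e_i,\hat e_j}^2\\
&\le\alpha^2F^2\sum_{i,j}\frac{(a_i-b_j)^2}{a_i}\ip{e_i,\hat e_j}^2=\alpha^2F^2D_\mu^2 .
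\end{align*}
The operator norm is at most the Hilbert-Schmidt norm.
\end{proof}

\section{Error estimates in the RKHS norm}

Fix $\delta\in(0,1)$ and $\lam>0$, and put
\[
\ell=\log\frac3\delta>1,\qquad
\eps=\big(m^{-1/2}+n^{-1/2}\big)\frac{\xi(\lam)}{\lam}.
\]
We require that, for a fixed constant $A$,
\begin{equation}\label{eq:lam}
\cN(\lam)\le A\,n\lam .
\end{equation}
Both choices of $\lam$ made in \citet{nzp} meet this requirement. The first is any $\lam\ge\lam_*$, where $\cN(\lam_*)=n\lam_*$, and here $A=1$. The second is
\[
\lam_{m,n}=\theta_{\varphi,\xi}^{-1}\big(m^{-1/2}+n^{-1/2}\big),\qquad\theta_{\varphi,\xi}(t)=\frac{t\varphi(t)}{\xi(t)},
\]
for which $\eps=\varphi(\lam)$. By \eqref{eq:Ninf} we always have $\cN(\lam)\le V^2\eps^2n\lam$, so here $A=V^2\sup\varphi^2$ will do.

Below, $c$ is a constant that may change from line to line. It depends on $A$, $p$, $K$ and the quantities in \eqref{eq:scheme} and Assumption~\ref{ass}, but not on $m$, $n$, $\lam$, $\delta$ or $x$. Considering $\lam\ge1$ and $\lam<1$ separately, we see that \eqref{eq:lam} implies
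\begin{equation}\label{eq:nlam}
n\lam\ge\min\{1,\cN(1)/A\}.
\end{equation}

\begin{proposition}\label{prop:event}
Under \eqref{eq:lam}, with probability at least $1-\delta$ the following bounds hold together:
\begin{gather}
D_\lam\le c\,\eps\sqrt{\lam\ell},\qquad
\norm{T_\lam^{-1/2}(\hT\beta-\hat y)}\le c\,\eps\sqrt{\lam\ell},\label{eq:noise}\\
\norm{f(T_\lam)f(\hT_\lam)^{-1}}\le c\sqrt\ell\qquad\text{for every $f$ covered by $\tfrac12$.}\label{eq:transfer}
\end{gather}
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:bern} three times, each time with failure probability $e^{-\ell}=\delta/3$. Observe that $D_\mu$ is the left-hand side of \eqref{eq:bern} for the Hilbert-Schmidt operators $Z_i=(T_\mu^{-1/2}K_{x_i})\otimes K_{x_i}$, and that $\norm{Z_i}_{\HS}^2\le\kappa_0^2C_\mu(x_i)$.

Apply \eqref{eq:hoef} to these operators with $\mu=\lam$, and then to the vectors $T_\lam^{-1/2}K_{x_j'}$. In view of \eqref{eq:main}, we get
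\[
D_\lam\le4\kappa_0\sqrt{\cN_\infty(\lam)\ell/n},\qquad
\norm{T_\lam^{-1/2}(T\beta-\hat y)}\le4\sqrt{\cN_\infty(\lam)\ell/m}.
\]
Together with \eqref{eq:Ninf} and $\norm{T_\lam^{-1/2}(\hT-T)\beta}\le D_\lam\norm\beta$, this proves \eqref{eq:noise}.

Next take $\mu=\ell\lam\ge\lam$. By \eqref{eq:lam}, we may apply \eqref{eq:bern} with $\sigma^2=\kappa_0^2An\lam$ and $M=\kappa_0^2/\sqrt\mu$. Using \eqref{eq:nlam}, we obtain
\[
D_\mu\le\Big(3\kappa_0\sqrt A+\frac{4\kappa_0^2}{3n\lam}\Big)\sqrt\mu\le c\sqrt\mu .
\]
If $f$ is covered by $\frac12$, then $f(t)/\sqrt t$ is non-increasing, so Lemma~\ref{lem:key} with $\alpha=1$ gives $\norm{f(T_\mu)-f(\hT_\mu)}\le cf(\mu)$. Moreover, $f(\mu)\le f(t+\mu)\le\sqrt\ell\,f(t+\lam)$ for $t\ge0$. Thus, for all $h\in\hk$,
\[
\norm{f(T_\lam)h}\le\norm{f(T_\mu)h}\le\norm{f(\hT_\mu)h}+cf(\mu)\norm h\le c\sqrt\ell\,\norm{f(\hT_\lam)h},
\]
which is \eqref{eq:transfer}.
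\end{proof}

We now estimate the error with a weight $w$. The choice $w=1$ serves this section, and $w=\xi$ serves the next.

\begin{proposition}\label{prop:error}
Let $w=1$ or $w=\xi$, and let $s$ cover $w\varphi$. Whenever \eqref{eq:noise} and \eqref{eq:transfer} hold,
\[
\norm{w(\hT_\lam)(\beta-\est)}\le c\,w(\lam)\big(\varphi(\lam)+\eps\ell\big).
\]
\end{proposition}

\begin{proof}
Since $\varphi(t)\le\varphi(t+\lam)$, we can write $\beta=\varphi(T_\lam)u$ with $\norm u\le\norm\nu$. The function $\varphi$ is bounded and covered by $\max\{1,s\}$, so Lemma~\ref{lem:key} and \eqref{eq:noise} give
\[
\beta=\varphi(\hT_\lam)u+h,\qquad\norm h\le cD_\lam/\sqrt\lam\le c\,\eps\sqrt\ell .
\]
Taking adjoints in \eqref{eq:transfer} with $f(t)=\sqrt t$, we have $\norm{\hT_\lam^{-1/2}T_\lam^{1/2}}\le c\sqrt\ell$. Hence \eqref{eq:noise} also gives
\[
\hT\beta-\hat y=\hT_\lam^{1/2}z,\qquad\norm z\le c\,\eps\ell\sqrt\lam .
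\]
Therefore
\begin{align*}
\beta-\est&=r_\lam(\hT)\beta+g_\lam(\hT)(\hT\beta-\hat y)\\
&=r_\lam(\hT)\varphi(\hT_\lam)\,u+r_\lam(\hT)\,h+g_\lam(\hT)\hT_\lam^{1/2}z .
\end{align*}
Multiply by $w(\hT_\lam)$. All operators are now functions of $\hT$, so their norms are bounded by scalar suprema. By \eqref{eq:filter} with $f=w\varphi$ and with $f=w$, the operators acting on $u$ and on $h$ have norms at most $c\,w(\lam)\varphi(\lam)$ and $c\,w(\lam)$. For the operator acting on $z$, \eqref{eq:filter} yields
\[
w(t+\lam)\,|g_\lam(t)|\sqrt{t+\lam}\le c\,\frac{w(t+\lam)}{\sqrt{t+\lam}}\le c\,\frac{w(\lam)}{\sqrt\lam}.
\]
Adding the three contributions completes the proof.
\end{proof}

Propositions~\ref{prop:event} and~\ref{prop:error} with $w=1$ prove the first result.

\begin{theorem}\label{thm:rkhs}
Let \eqref{eq:scheme}, \eqref{eq:lam} and Assumption~\ref{ass} hold, and let $s$ cover $\varphi$. Then with probability at least $1-\delta$,
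\[
\norm{\beta-\est}\le c\Big(\varphi(\lam)+\big(m^{-1/2}+n^{-1/2}\big)\frac{\xi(\lam)}{\lam}\Big)\log\frac3\delta .
\]
\end{theorem}

\begin{remark}
The regression bound of \citet{gupta2025} assumes $\sqrt\lam\ge16\kappa_0\sqrt{\cN(\lam)/n}\,\log(4/\delta)$. Condition \eqref{eq:lam} is free of $\delta$ because we compare $T$ with $\hT$ at the larger parameter $\ell\lam$. Returning from $\ell\lam$ to $\lam$ costs only the factor $\sqrt\ell$ in \eqref{eq:transfer}.
\end{remark}

\section{Error bounds for point values}

The pointwise bound needs one more use of \eqref{eq:transfer}.

\begin{theorem}\label{thm:point}
Let \eqref{eq:scheme}, \eqref{eq:lam} and Assumption~\ref{ass} hold, and let $s$ cover $\xi\varphi$. Then with probability at least $1-\delta$,
\[
\sup_{x\in\bX}|\beta(x)-\est(x)|\le c\,\xi(\lam)\Big(\varphi(\lam)+\big(m^{-1/2}+n^{-1/2}\big)\frac{\xi(\lam)}{\lam}\Big)\log^{3/2}\frac3\delta .
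\]
\end{theorem}

\begin{proof}
On the event of Proposition~\ref{prop:event}, for all $h\in\hk$ and $x\in\bX$,
\[
|h(x)|=|\ip{v_x,\xi(T)h}|\le V\norm{\xi(T_\lam)h}\le c\sqrt\ell\,\norm{\xi(\hT_\lam)h}.
\]
Take $h=\beta-\est$ and apply Proposition~\ref{prop:error} with $w=\xi$.
\end{proof}

It remains to translate the hypotheses of \citet{nzp} into ours. Their condition on the kernel is that of Assumption~\ref{ass} together with operator concavity of $\xi$, which we do not need. Their conditions on $\varphi$ are (a) and (b) below, except that we do not need $\vartheta$ to be Lipschitz.

\begin{corollary}[The theorems of \citealp{nzp}]\label{cor:nzp}
Let \eqref{eq:scheme} and Assumption~\ref{ass} hold, and let $\psi$ be an operator monotone index function on $[0,t_0]$, $t_0\ge\norm T$. Suppose that either
\begin{enumerate}
\item[(a)] $\varphi=\psi$, with $s\ge1$ for the first bound below and $s\ge\frac32$ for the second; or
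\item[(b)] $\varphi=\vartheta\psi$, where $\vartheta$ is an index function and $s$ covers $\vartheta(t)t^{3/2}$.
\end{enumerate}
Then for each $\lam\ge\lam_*$, and also for $\lam=\lam_{m,n}$, with probability at least $1-\delta$,
\begin{align*}
\norm{\beta-\est}&\le c\,\big(\varphi(\lam)+\eps\big)\log^2\frac2\delta,\\
\sup_{x\in\bX}|\beta(x)-\est(x)|&\le c\,\xi(\lam)\big(\varphi(\lam)+\eps\big)\log^2\frac2\delta .
\end{align*}
For $\lam=\lam_{m,n}$ one has $\varphi(\lam)+\eps=2\varphi(\lam_{m,n})$.
\end{corollary}

\begin{proof}
On a finite interval $\psi$ need not be concave, so we pass to $\tilde\psi(t)=\psi\big(t_0t/(t_0+t)\big)$. This composition is non-negative and operator monotone on $[0,\infty)$. Every such continuous function is concave \citep[Theorem V.2.5]{bhatia1997}, so $\tilde\psi$ is covered by $1$. Furthermore, $\tilde\psi\le\psi\le c\tilde\psi$. Indeed, $\psi(t)\le\tilde\psi(2t)\le2\tilde\psi(t)$ for $t\le t_0/2$, and $\tilde\psi(t)\ge\psi(t_0/3)>0$ for $t\ge t_0/2$.

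Put $\tilde\varphi=\tilde\psi$ in case (a) and $\tilde\varphi=\vartheta\tilde\psi$ in case (b). Then $\tilde\varphi\le\varphi\le c\tilde\varphi$, so $\beta=\tilde\varphi(T)\tilde\nu$ with $\norm{\tilde\nu}\le c\norm\nu$. Since $1$ covers $\tilde\psi$ and $\frac32$ covers $\xi\tilde\psi$, the covering hypotheses of Theorems~\ref{thm:rkhs} and~\ref{thm:point} hold for $\tilde\varphi$. Condition \eqref{eq:lam} was checked above for both choices of $\lam$. Finally, $1<\log\frac3\delta\le2\log\frac2\delta$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:nzp} makes three conventions of the original statements explicit.

First, no qualification is displayed there in case (a). Some is necessary, since otherwise $g_\lam\equiv0$ would be admissible. The values $1$ and $\frac32$ are those on which the original argument relies, and its pointwise estimate contains $\gamma_{3/2}$.

Second, we include $t=0$ in \eqref{eq:scheme}, because $g_\lam(0)$ acts on the component of $\hat y$ in the null space of $\hT$. This is automatic if $g_\lam$ is continuous at $0$ or vanishes there.

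Third, for $\lam=\lam_{m,n}$ the original confidence factor is written as $\log^2\frac1\delta$. For $\delta$ bounded away from $1$ it is equivalent to $\log^2\frac2\delta$. It has to be read in this way, since it vanishes as $\delta\to1$, while on a one-point space $\bX$ iterated Lavrentiev regularization has a deterministic non-zero error.
\end{remark}

\begin{remark}
Let $\varphi(t)=t^\eta$ and $\xi(t)=t^\varsigma$ on $[0,\kappa_0^2]$, with $\eta>0$ and $0<\varsigma\le\frac12$. For $\lam=\lam_{m,n}$, Theorems~\ref{thm:rkhs} and~\ref{thm:point} give the orders
\[
\big(m^{-1/2}+n^{-1/2}\big)^{\frac{\eta}{\eta+1-\varsigma}}
\qquad\text{and}\qquad
\big(m^{-1/2}+n^{-1/2}\big)^{\frac{\eta+\varsigma}{\eta+1-\varsigma}}
\]
found by \citet{nzp}, under the conditions $s\ge\eta$ and $s\ge\eta+\varsigma$, respectively. In particular, the scheme $g_\lam(t)=(\lam+t)^{-1}$, which is the method of \citet{kanamori2012}, already attains the pointwise order when $\eta+\varsigma\le1$.
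\end{remark}

\end{document}
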